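\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nb}{\bar n}
\newcommand{\wt}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Exact long-distance form of atom-atom correlations in the Mott phase of ultra-cold bosons in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance form of the atom-atom correlation function in the ground state of the Bose-Hubbard model. The only assumption is that the system is a Mott insulator. The dimension $d$, the integer filling and the ratio $t/U$ are otherwise arbitrary. From an exact two-color worldline representation we derive a renewal equation for the Green's function. It implies that the correlations decay as $A|\R|^{-d/2}e^{-|\R|/\xi}$, where $A$ and $\xi$ are smooth positive functions of the direction. We also prove that $1/\xi$ is fixed by the imaginary gauge field at which the Mott gap first closes, and that the gap closes there as a square root. These results give strict inequalities between the decay along a lattice axis and along a diagonal. They also identify the singularity that controls the high harmonics of time-of-flight images.
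\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices allow the passage from a superfluid to a Mott insulator to be followed in a clean and tunable system \cite{greiner}. The insulator keeps some phase coherence, which shows up as a residual interference pattern after the atoms are released \cite{gerbier}. The Fourier coefficients of this pattern are the values of the atom-atom correlation function
\begin{equation}
C(\R)=\langle a^{\dagger}(\mathbf r)\,a(\mathbf r+\R)\rangle .
\end{equation}
Zaleski and Kope\'c \cite{zk} calculated $C(\R)$ by combining the Bogoliubov and quantum rotor approximations. They described its decay in the Mott state by a pure exponential, which is faster along a diagonal than along an axis. High-order expansions in the tunneling amplitude give a similar picture \cite{teichmann,freericks}. Neither method controls the limit $|\R|\to\infty$ at a general point of a Mott lobe.

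Exact asymptotic laws, known as Ornstein-Zernike laws, are available for other models. Kennedy \cite{kennedy} obtained the prefactor $|\R|^{-d/2}$ for the quantum Ising model in a strong transverse field. Nonperturbative proofs exist for classical systems such as the Ising model above its critical temperature \cite{civ}; see Ref.~\cite{liuslade} for recent developments. For hard-core bosons, Heeney, Lis, Ryan and Ueltschi \cite{hlru} recently proved a Simon-Lieb inequality, which gives exponential upper bounds. They point out that the monotonicity in the couplings, on which classical arguments rely, is not known for that model. To our knowledge no Ornstein-Zernike law has been proved for the Bose-Hubbard model.

Our goal is to prove, at every point of the Mott phase, that
\begin{equation}
C(\R)=A(\hat\R)\,|\R|^{-d/2}\,e^{-|\R|/\xi(\hat\R)}\,[1+o(1)],\qquad \hat\R=\R/|\R|,
\label{main}
\end{equation}
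and to express $\xi$ through ground-state energies. The second result establishes for this model the relation conjectured by Nakamura and Hatano \cite{nh} between the correlation length and the closing of the gap in an imaginary gauge field. That relation had been supported by solvable chains \cite{nh} and by sine-Gordon theory \cite{takasan}.

The paper is organized as follows. Section II defines the model and the Mott phase. In Section III we introduce the worldline representation, derive the renewal equation, and obtain from it the correlation function (Theorem 1) and the correlation length (Theorem 2). Section IV applies the results to time-of-flight patterns, and Section V concludes.

\section{Model Hamiltonian}

We consider the Bose-Hubbard Hamiltonian \cite{fisher} on a periodic hypercubic lattice of $L^d$ sites, $d\ge1$:
\begin{equation}
H=-t\sum_{\mathbf r,\mathbf e}a^{\dagger}(\mathbf r+\mathbf e)a(\mathbf r)+\sum_{\mathbf r}V\big(n(\mathbf r)\big),
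\qquad V(n)=\frac U2n(n-1)-\mu n .
\end{equation}
Here $t>0$ is the tunneling amplitude, $U>0$ is the on-site repulsion, $\mu$ is the chemical potential, and $\mathbf e$ runs over the $2d$ unit lattice vectors. The occupation numbers are not truncated.

Let $E_L(N)$ be the lowest eigenvalue with $N$ particles. We say that the system is in the \emph{Mott phase} with integer filling $\nb\ge1$ if there is $\Delta>0$ such that, for all large $L$ and all $N$,
\begin{equation}
E_L(N)\ge E_L(N_0)+\Delta\,|N-N_0|,\qquad N_0=\nb L^d .
\label{mott}
\end{equation}
Thus the ground state keeps $N_0$ particles when $\mu$ is changed by less than $\Delta$. It is unique and translation invariant by the Perron-Frobenius theorem. Condition (\ref{mott}) is our only assumption. It holds for $(\nb-1)U<\mu<\nb U$ and small $t/U$ by the stability theory of gapped ground states \cite{yarotsky}; for related rigorous results see Ref.~\cite{ffu}. We do not need to know where the Mott phase ends.

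Points of space-time are written $x=(\R,\tau)\in\mathbb Z^d\times\mathbb R$, and $D=d+1$. The imaginary-time Green's function is
\begin{equation}
G(x)=\langle \mathcal T\,a(\R,\tau)\,a^{\dagger}(\mathbf 0,0)\rangle .
\end{equation}
Operators at equal times are normal ordered. Hence $G$ is left-continuous in $\tau$, $G(\R,0)=C(\R)$, and $G(0)$ is the density. When the distinction matters we write $G_{L,\beta}$ at inverse temperature $\beta$, $G_L$ for its limit $\beta\to\infty$, and $G$ for the subsequent limit $L\to\infty$.

We also use an imaginary gauge field $p=(\g,\eta)\in\mathbb R^D$. It replaces $t$ by $te^{\g\cdot\mathbf e}$ and $\mu$ by $\mu+\eta$. Unless stated otherwise, $p=0$ in the Hamiltonian.

The symbol $\int dx$ stands for a sum over sites and an integral over time, $*$ is the corresponding convolution, and $\hat F(\zeta)=\int F(x)e^{\zeta\cdot x}dx$. The positive constants $c$, and those implied by $\lesssim$, may depend on the model parameters and on the order of a moment or derivative. They do not depend on the system size or on the points involved. A quantity is $O(\ell^{-\infty})$ if it decays faster than every power of $\ell$.

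\section{Atomic correlation functions}

\subsection{Transformation to two-color worldlines}

We begin at finite $L$ and $\beta$, and call a creation operator a source and an annihilation operator a sink. Expand the trace defining a correlation function in powers of $t$. Use the basis $(a^\dagger)^n|0\rangle$, in which $a^\dagger$ has matrix element $1$ and $a$ has matrix element $n$. The result is a convergent sum over \emph{histories} $\omega$, each consisting of periodic occupation numbers and a list of hops. A history has the weight $\exp[-\int V(n)\,dx]$, times $t\,d\tau$ for each hop, times a factor $n$ whenever a particle leaves a site holding $n$ particles, by a hop or at a sink. We draw $n$ vertical strands on such a site. The factor $n$ then counts the choices of the strand that leaves.

Now take two independent copies, a red history $\omega$ and a blue history $\omega'$. We have
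\begin{equation}
V(n)+V(n')=V(n+n')-Unn'.
\end{equation}
Expanding $\exp[U\int nn'\,dx]$ introduces \emph{contacts}. At a contact, a red and a blue strand on the same site end, and two new strands begin. We number the new strands and give the weight $\frac U2d\tau$ to each of the two ways of coloring them oppositely.

To close the trace, number the $n+n'$ strands of each site at time $-\beta/2$. Sum over their colorings and over their color-preserving identifications with the strands at time $\beta/2$, with weight $1/(n+n')!$. This sum equals $\binom{n+n'}{n}n!\,n'!/(n+n')!=1$.

The product of two traces has now become a sum over colored diagrams with weights
\begin{equation}
\prod_{\rm hops}t\,d\tau\prod_{\rm contacts}\frac U2\,d\tau\prod_{\rm sites}\frac1{(n+n')!}\;
\exp\Big[-\int V(n+n')\,dx\Big].
\label{weight}
\end{equation}
\emph{This weight does not depend on the coloring.} Colors enter only through constraints. They are conserved along hops and across the time boundary. They are opposite on the two incoming strands of a contact, and on the two outgoing ones. Finally, they are prescribed at sources and sinks. Given both histories, the remaining randomness is local: each departure selects a strand of its color uniformly, and contacts occur at rate $U$ on each red-blue pair.

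At each contact join the two incoming strands to each other, and likewise the two outgoing strands. The diagram falls into curves, which we traverse forward in time on red strands and backward on blue strands. Exchanging the colors along a curve preserves the weight and all constraints except those at its ends.

Switching arguments of this kind are known for random currents \cite{aizenman,el}, and for dimers and hard-core bosons \cite{hlru}. The contacts, which resemble the vertices of quantum spin loop models \cite{an}, make them available at finite $U$.

\subsection{Cutting identity and correlation inequalities}

Let the red copy have a source $u$ and a sink $v$, and let the blue copy have neither. The total weight, divided by the two partition functions, is $G(v-u)$. We write $\E$ for the normalized average. The curve $\gamma$ that starts at $u$ must end at $v$. Its length element $ds$ counts $|d\tau|$ along strands and one unit for each hop. A hop is located at the point that the particle leaves.

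Cut $\gamma$ at a point of a strand, or by deleting a hop, and exchange the colors on the part of $\gamma$ after the cut. The cut leaves a strand ending at a point $z$ and a strand starting at a point $z'$. Here $z'=z$ in the first case and $z'=z+\mathbf e$ in the second. Whether $\gamma$ was moving forward or backward, the strand ending at $z$ is now red and the one starting at $z'$ is blue. We obtain a red history $\omega^z$ with source $u$ and sink $z$, and a blue history with source $z'$ and sink $v$.

Conversely, in any diagram with these four ends the curve from $u$ can stop only at $z$ or $z'$. The other open curve joins the remaining point to $v$. Gluing $z$ to $z'$ and recoloring that second curve undoes the cut. The operation is therefore a weight-preserving bijection, and for any $F\ge0$
\begin{equation}
G(v-u)\,\E\int_\gamma F(z,\omega^z)\,ds=\int dz\sum_{z'}\kappa(z'-z)\,G(z-u)\,\langle F(z,\cdot)\rangle_{uz}\,G(v-z').
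\label{cut}
\end{equation}
Here $\kappa(0)=1$, $\kappa(\mathbf e)=t$, and $\langle\cdot\rangle_{uz}$ is the average over single histories with source $u$ and sink $z$. If $S_z$ is the number of strands of $\gamma$ passing through a fixed point $z$, the same bijection gives
\begin{equation}
G(z-u)\,G(v-z)=G(v-u)\,\E S_z .
\label{point}
\end{equation}

Next let the red copy have $k$ sources and $k$ sinks. The curve from $u_1$ ends at some sink $v_j$. Recoloring it moves this pair to the blue copy, and the map is injective. Induction gives a Gaussian inequality of Newman's type \cite{newman}:
\begin{equation}
\Big\langle\mathcal T\prod_{i=1}^k a(v_i)a^\dagger(u_i)\Big\rangle\le\sum_{\pi}\prod_{i=1}^kG(v_{\pi(i)}-u_i),
\label{wick}
\end{equation}
where the sum is over permutations.

We may also cut $\gamma$ at $z_1$ and, further along, at $z_2$, and recolor only the middle part. The blue copy acquires a source $z_1'$ and a sink $z_2$. The red copy has sources $u,z_2'$ and sinks $z_1,v$. This map is injective too. By Eq.~(\ref{wick}), the weight of diagrams with such an ordered pair of cuts is at most
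\begin{equation}
\kappa(z_1'-z_1)\,\kappa(z_2'-z_2)\,G(z_2-z_1')\big[G(z_1-u)G(v-z_2')+G(v-u)G(z_1-z_2')\big].
\label{pair}
\end{equation}

Apply this to two different strands through the same point $z$, and put $\bar S=\E S_z$. With Eq.~(\ref{point}) we find
\[
\bar S^2-\bar S\le\E S_z(S_z-1)\le2G(0)\bar S+2G(0)^2 ,
\]
so that $\bar S\le3G(0)+1$. In a ground state of density $\nb$ this means
\begin{equation}
G(x)\,G(y)\le\Lambda\,G(x+y),\qquad\Lambda=3\nb+1 .
\label{super}
\end{equation}
Coinciding times are covered by left continuity. Equations (\ref{wick}) and (\ref{super}) also hold in a gauge field, because the weight remains independent of the coloring.

Finally we compare two systems with Green's functions $G_1$ (red) and $G_2$ (blue). They may have different sizes, temperatures and fields $p_1,p_2$. Both must contain the box $B_{r+1}$, where $B_r=\{|R_i|\le r,\ |\tau|\le r\}$. Introduce contacts only inside $B_r$, and close the two traces separately outside it.

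Follow $\gamma$ from $0$ until it reaches $v$ or first leaves $B_r$. In the latter case cut it there. Recolor this \emph{initial} part. The map is injective. If the initial part has displacement $y$, its old weight is $e^{p\cdot y}$ times its new weight, where $p=p_1-p_2$. Hence
\begin{equation}
G_1(v)\le e^{p\cdot v}G_2(v)\,\mathbf 1_{B_r}(v)+c_0\oint_r e^{p\cdot z}\,G_2(z)\,G_1(v-z').
\label{compare}
\end{equation}
The symbol $\oint_r$ is the sum over the top and bottom faces of $B_r$, where $z'=z$, plus the time integral over the bonds $(z,z')$ crossing its sides in either direction. The constant $c_0$ depends only on $t$ and on a bound for the fields. This is an inequality of the Simon-Lieb type \cite{simon,hlru}.

\subsection{Thermodynamic limit and decay rate}

Let $\tilde a=L^{-d/2}\sum_{\mathbf r}a(\mathbf r)$. The spectral representation and Eq.~(\ref{mott}) give
\begin{equation}
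\int G_L\,dx\le\frac{\langle\tilde a\tilde a^\dagger+\tilde a^\dagger\tilde a\rangle}{\Delta}
\le\frac{\langle[\tilde a,[H,\tilde a^\dagger]]\rangle}{\Delta^2}=\frac{2U\nb-\mu-2dt}{\Delta^2}.
\end{equation}
Since $\int_1^{r_0}dr\oint_rG_L(z)\lesssim\int G_L\,dx$, there is a radius $r$, bounded independently of $L$, for which $c_0\oint_rG_L(z)\le\frac12$. Also $G_L\le\nb+1$ by the Schwarz inequality. Iterating Eq.~(\ref{compare}) for two identical systems yields $G_L(x)\lesssim e^{-c|x|}$, with the distance measured on the periodic lattice. Applying Eq.~(\ref{compare}) to two different sizes, with $r\to\infty$, shows that $G_L$ converges uniformly on bounded sets to a limit $G$.

We also need a lower bound. Put $b=2U\nb+|\mu|$. For $\tau>0$ the equation of motion contains the term $-U\langle\mathcal T(a^\dagger aa)(\R,\tau)\,a^\dagger(\mathbf 0,0)\rangle$, which is at least $-2U\nb\,G_L(\R,\tau)$ by Eq.~(\ref{wick}). Therefore
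\[
\partial_\tau G_L(\R,\tau)\ge t\sum_{\mathbf e}G_L(\R+\mathbf e,\tau)-b\,G_L(\R,\tau).
\]
Integration gives $G(\R,\tau)\ge e^{-b\tau}(t\tau)^j/j!$, where $j=\sum_i|R_i|$. For $\tau\le0$, Jensen's inequality and $\langle a^\dagger(H-E_L(N_0))a\rangle\le\langle[a,[H,a^\dagger]]\rangle\le b$ give $G(\mathbf 0,\tau)\ge e^{-b|\tau|}$. By Eq.~(\ref{super}), $G$ is then bounded away from zero on every bounded set, and
\begin{equation}
G(x+y)\ge c\,G(x)\qquad\text{for }|y|\le2 .
\label{harnack}
\end{equation}

The function $-\ln(G/\Lambda)$ is subadditive. Consequently the decay rate
\begin{equation}
\nu(x)=-\lim_{j\to\infty}\frac1j\ln G(jx)\qquad\text{exists, and}\qquad G(x)\le\Lambda e^{-\nu(x)} .
\label{nu}
\end{equation}
It extends to a convex, positively homogeneous function on $\mathbb R^D$ with $c|x|\le\nu(x)\lesssim|x|$. It is the support function of the bounded open convex set
\begin{equation}
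K=\{p\in\mathbb R^D:\ p\cdot x<\nu(x)\text{ for all }x\ne0\},
\end{equation}
which contains the origin. The transform $\hat G(\zeta)$ is analytic for ${\rm Re}\,\zeta\in K$. We put $h(x)=\nu(x)/\max_{|y|=1}\nu(y)$, so that $|h(x)-h(y)|\le|x-y|$.

A curve from $0$ to a point with $h>r+3$ has length at least $1$ in the shell $W(r)=\{r\le h\le r+3\}$. For such points Eq.~(\ref{cut}) gives
\[
G(v)\le\int_{W(r)}dz\sum_{z'}\kappa(z'-z)\,G(z)\,G(v-z').
\]
Take $p\in\partial K$. If $(1+t\sum_{\mathbf e}e^{p\cdot\mathbf e})\int_{W(r)}Ge^{p\cdot z}dz$ were less than $1$, iteration would force the bounded function $G(x)e^{p\cdot x}$ to decay exponentially in all directions. This would contradict $p\in\partial K$. Writing $p_s=(1-s)p$ with $0<s\le1$, we conclude that
\begin{equation}
\int_{W(r)}G(z)\,e^{p\cdot z}\,dz\ge c,\qquad\hat G(p_s)\ge\frac cs .
\label{shell}
\end{equation}
The second bound follows by summing the first over $r=0,4,8,\dots$.

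\subsection{Renewal equation}

We now show that $G$ solves a renewal equation with a positive kernel, up to a very small error. The idea is to cut $\gamma$ with a small probability in each of many concentric shells. It adapts the splitting method for Markov chains \cite{nummelin}. Because Eq.~(\ref{cut}) factorizes exactly, neither monotonicity nor a mixing estimate is needed.

Let $\ell$ be a large integer and set
\begin{equation}
\theta=\ell^{-D-1},\qquad m=\ell^{D+2},\qquad M=3(m+1)\ell .
\end{equation}
For $1\le j\le m$ define the shells and regions
\[
W_j=\{3j\ell\le h\le3j\ell+7\},\qquad\Omega_j=\{h<3j\ell+2\ell\}.
\]
Place the source at $0$ and the sink at a point $v$ with $h(v)\ge2M$. Fix a sequence of finite systems whose Green's functions tend to $G$ uniformly on bounded sets. Along it, define
\[
\wt F=\limsup\,e^{\nu(v)}\,G_{L,\beta}(v)\,\E F .
\]
For fixed $\ell$ and $v$, all bounds below involve $G_{L,\beta}$ on a bounded set only, so we may pass to the limit in them.

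We need two estimates. First, insert Eq.~(\ref{nu}) into Eq.~(\ref{pair}). Use $\nu(v)\le\nu(z_2)+\nu(v-z_2)$ in the first term and $\nu(z_1)\le\nu(z_2)+\nu(z_1-z_2)$ in the second. For $F\ge0$ of bounded support this gives
\begin{equation}
\wt{\iint_{z_1\text{ before }z_2}F\,ds_1\,ds_2}\lesssim\iint F(z_1,z_2)\,e^{\nu(z_2)-\nu(z_1)-\nu(z_2-z_1)}\,dz_1\,dz_2 .
\label{back}
\end{equation}

Second, let $T_Y$ be the length of $\gamma$ in a cell $Y$, meaning one site during one unit of time. It is at most the integral of $n+n'$ over $Y$ plus the number of hops leaving $Y$. The factorial moments of occupation numbers and of hop numbers are correlation functions, which Eq.~(\ref{wick}) bounds. Each resulting product contains either $G(v)$, or $G(z)G(v-z')$ with $|z-z'|\le2$, and its other factors are at most $\Lambda$. Hence
\begin{equation}
\wt{T_Y^k}\lesssim1\qquad\text{for every fixed }k .
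\label{moments}
\end{equation}

Call a diagram \emph{bad} in either of the following cases.

(i) The curve visits a point $y$ and later a point $y'$, both with $h\le M$, such that $|y-y'|\ge\ell$ and $h(y')\le h(y)+7$.

(ii) Some cell meeting $\{h\le M\}$ has $T_Y>\sqrt\ell$.

In case (i), the arcs of length between $1$ and $2$ that follow $y$ and precede $y'$ supply pairs $(z_1,z_2)$ of total measure at least $1$. These pairs satisfy $|z_2-z_1|\ge\ell-4$ and $h(z_2)-h(z_1)\le11$. Equation (\ref{back}) therefore bounds the weight of (i) by a constant times $M^{2D}e^{-c\ell}$. Equation (\ref{moments}) bounds the weight of (ii) by a constant times $M^D\ell^{-k/2}$ for every $k$. Thus $\wt{\mathbf 1_{\rm bad}}=O(\ell^{-\infty})$.

Let $T_j$ be the length of $\gamma$ in $W_j$. Let $T_j^0\ge1$ be the part of it accumulated before $\gamma$ first leaves $\Omega_j$. A diagram that is not bad has three properties.

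(a) After leaving $\Omega_j$ the curve does not return to $W_j$. Hence $T_j=T_j^0$.

(b) All visits to $W_j$ lie within distance $\ell$ of the first one. Hence $T_j\lesssim\ell^{D+1/2}$, and $T_j\le1/\theta$ for large $\ell$.

(c) After visiting $W_j$ the curve does not return to $\Omega_{j-1}$. Hence, for $z\in W_j$, the histories $\omega^z$ and $\omega$ have the same occupation numbers in $\Omega_{j-1}$ and the same hops touching it.

Now average over everything except the red history, and define
\begin{equation}
\varphi_j(\omega)=\E\big[\min(T_j^0,1/\theta)\,\big|\,\omega\big]\in[1,1/\theta],\qquad
O_j=\prod_{i<j}(1-\theta\varphi_i)\in[0,1].
\end{equation}
Given both histories, the law of $\gamma$ up to its exit from $\Omega_j$ involves only the choices of strands and the contacts inside $\Omega_j$. So $\varphi_j$ is a function of the red occupation numbers in $\Omega_j$ and the red hops touching $\Omega_j$. It is the same function for every position of the sink outside $\Omega_j$. The products telescope:
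\begin{equation}
1=O_{m+1}+\theta\sum_{j=1}^mO_j\varphi_j,\qquad O_{m+1}\le(1-\theta)^m\le e^{-\ell}.
\label{telescope}
\end{equation}

In the average of Eq.~(\ref{telescope}), $O_j\varphi_j$ may be replaced exactly by $O_j(\omega)\min(T_j^0,1/\theta)$. By (a)--(c), this equals $\int_{\gamma\cap W_j}O_j(\omega^z)\,ds$ unless the diagram is bad. Both quantities always lie between $0$ and $T_j$. The error made by exchanging them is at most
\[
\wt{T_j\mathbf 1_{\rm bad}}\le\wt{T_j^2}^{1/2}\wt{\mathbf 1_{\rm bad}}^{1/2}\lesssim M^D\wt{\mathbf 1_{\rm bad}}^{1/2}=O(\ell^{-\infty}).
\]

The cutting identity (\ref{cut}) now turns the sum over $j$ into $(J*G)(v)$, where
\begin{equation}
J(z')=\theta\sum_{j=1}^m\ \sum_{z\in W_j}\kappa(z'-z)\,G(z)\,\langle O_j\rangle_{0z}
\end{equation}
and the inner sum is over $z=z'$ and its spatial neighbors. This kernel does not depend on $v$. It is bounded and has bounded support, so we may take a weak limit of it along a subsequence of the finite systems. We arrive at
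\begin{equation}
G=J*G+I+\varrho,\qquad|\varrho|\le\varepsilon_\ell\,e^{-\nu},\qquad\varepsilon_\ell=O(\ell^{-\infty}),
\label{renewal}
\end{equation}
where $I$ is the restriction of $G-J*G$ to $\{h<2M\}$. By construction $J$ vanishes for $h>M$, and
\begin{equation}
0\le J\lesssim\theta e^{-\nu},\qquad J\ge\theta G\ \text{ on }W_1,\qquad|I|\lesssim M^De^{-\nu}.
\label{kernel}
\end{equation}

\subsection{Green's function at complex momenta}

We next use Eq.~(\ref{renewal}) to show that $\Gamma=1/\hat G$ is smooth up to $\partial K$. All estimates are uniform in $p\in\partial K$.

The functions $\hat J$ and $\hat I$ are entire. When ${\rm Re}\,\zeta$ is within $1/M$ of $\bar K$ they are $O(M^{2D})$, and each derivative costs a factor $M$. For ${\rm Re}\,\zeta\in(1-s)\bar K$ we have
\begin{equation}
\hat G\,(1-\hat J)=\hat I+\hat\varrho,\qquad|\hat\varrho|\lesssim\varepsilon_\ell\,s^{-D}.
\label{fourier}
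\end{equation}
Put $\zeta=p_s$ and $s=\ell^{-j}$. Since $\hat G(p_s)\ge c/s$ and $j$ is arbitrary, we obtain $\hat J(p)=1+O(\ell^{-\infty})$.

On real arguments $\hat J$ is convex, and $\hat J(0)\lesssim\theta$. So for fixed $j$, large $\ell$ and $s\ge\ell^{-j}$,
\begin{equation}
1-\hat J(p_s)\ge\frac s2,\qquad p\cdot\nabla\hat J(p)\ge\frac12,\qquad\hat I(p)\ge c .
\label{slope}
\end{equation}
The last bound follows from the first one and from Eqs.~(\ref{shell}) and (\ref{fourier}), taking $s=\ell^{-j}$ with $j$ large.

By Eq.~(\ref{shell}), the shell $W(3\ell+2)$ contains a point where $Ge^{p\cdot x}\ge c\ell^{-D}$. The ball of radius $2$ about this point lies in $W_1$. Equations (\ref{harnack}) and (\ref{kernel}) give $Je^{p_s\cdot x}\ge c\theta\ell^{-D}$ on that ball for $s\le1/\ell$. It follows that
\begin{equation}
{\rm Re}\,[1-\hat J(p_s+ik)]\ge c\,\theta\ell^{-D}\min(|k|^2,1),\qquad\partial_y^2\hat J(p)\ge c\,\theta\ell^{-D}.
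\label{aperiodic}
\end{equation}
Here $\ell^{-j}\le s\le1/\ell$, $k\in[-\pi,\pi]^d\times\mathbb R$, and $y$ is any unit vector.

Define $\Gamma_\ell=(1-\hat J)/\hat I$ and $r_\ell=M^{-2D-2}$. In the complex ball $|\zeta-p|\le r_\ell$ we have $|\hat I|\ge c$ and $|1-\hat J|\le1$. Thus $\Gamma_\ell$ is analytic there, with a bound independent of $\ell$.

Let $s$ be of order $\ell^{-j}$, with $j$ fixed and large. The complex ball of radius $cs$ about $p_s$ has real parts in $(1-s/2)\bar K$. On it Eq.~(\ref{fourier}) gives $\Gamma=\Gamma_\ell/(1+\hat\varrho/\hat I)$. Cauchy's estimates on the two balls yield, for any derivative $\partial^\alpha$,
\begin{equation}
|\partial^\alpha\Gamma(p_s)-\partial^\alpha\Gamma_\ell(p)|\lesssim\varepsilon_\ell\,s^{-D-|\alpha|}+s\,r_\ell^{-|\alpha|-1}.
\label{cauchy}
\end{equation}
Apply this to $\ell$ and $\ell+1$ with the same $s$. As $j$ is arbitrary, $\partial^\alpha\Gamma_{\ell+1}(p)-\partial^\alpha\Gamma_\ell(p)=O(\ell^{-\infty})$. These derivatives therefore converge uniformly on $\partial K$. By Eq.~(\ref{cauchy}) again, $\partial^\alpha\Gamma(p_s)$ tends uniformly to the same limit as $s\to0$. Hence all derivatives of $\Gamma$ on $K$ extend continuously to $\bar K$, and
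\begin{equation}
\Gamma(p)=0,\qquad\partial^\alpha\Gamma_\ell(p)=\partial^\alpha\Gamma(p)+O(\ell^{-\infty}).
\label{limit}
\end{equation}

Now differentiate $1-\hat J=\Gamma_\ell\hat I$ at $p$. For a unit vector $y$ orthogonal to $\nabla\Gamma(p)$ we get
\[
-\hat I(p)\,p\cdot\nabla\Gamma(p)=p\cdot\nabla\hat J(p)+O(\ell^{-\infty}),\qquad
-\hat I(p)\,\partial_y^2\Gamma(p)=\partial_y^2\hat J(p)+O(\ell^{-\infty}).
\]
By Eqs.~(\ref{slope}) and (\ref{aperiodic}), both right-hand sides are positive for one sufficiently large $\ell$. So $w=|\nabla\Gamma(p)|$ is positive. Moreover $Q=-\nabla^2\Gamma(p)$ has a positive definite restriction $Q_\perp$ to the plane orthogonal to $\nabla\Gamma(p)$.

A function on a bounded convex domain whose derivatives are all continuous up to the boundary has a smooth extension \cite{whitney}. Thus $\partial K$ is a smooth regular level surface. Its principal curvatures are positive, and their product is $\mathcal K=\det(Q_\perp/w)$.

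\subsection{Spatial dependence of the correlation function}

It remains to invert the transform. The calculation follows the one for random-walk Green's functions \cite{neyspitzer}, with a kernel that depends on the distance.

Let $\lambda=|x|$ be large, and let $p\in\partial K$ be the point with outward normal $\hat x=x/\lambda$. Then $\nabla\Gamma(p)=-w\hat x$ and $p\cdot x=\nu(x)$. We take $s=1/\lambda$ and $\ell=\lfloor\lambda^\delta\rfloor$, with a small fixed $\delta>0$.

Multiply Eq.~(\ref{renewal}) by $e^{p_s\cdot x}$ and iterate it. The tilted kernel has mass at most $1-s/2$, so the series converges and $\varrho$ contributes at most $2\lambda\varepsilon_\ell=O(\lambda^{-\infty})$. The terms $I$ and $J*I$ vanish at $x$. The remaining terms have integrable transforms, and
\begin{equation}
G(x)\,e^{p_s\cdot x}=\int\frac{d^Dk}{(2\pi)^D}\,e^{-ik\cdot x}\,\frac{\hat J^2\hat I}{1-\hat J}\bigg|_{p_s+ik}+O(\lambda^{-\infty}).
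\label{inversion}
\end{equation}

Put $P=d+2$ and $k_0=r_\ell^{P+2}$. Split the integral with a smooth cutoff $\chi(k/k_0)$, equal to $1$ for $|k|\le k_0/2$ and to $0$ for $|k|\ge k_0$. In the outer part use Eq.~(\ref{aperiodic}), and Plancherel's theorem for the two factors $\hat J$. Derivatives of order $j$ of the integrand then have integrals $\lesssim\ell^{c_1(j+1)}$, where $c_1$ depends only on $d$. If $c_1\delta\le\frac12$, repeated integration by parts makes the outer part $O(\lambda^{-\infty})$.

In the inner part the integrand is $\chi\hat J^2/\Gamma_\ell$, and $s\le k_0$ for small $\delta$. By Eq.~(\ref{limit}) and the choice of $k_0$, the derivatives of $\Gamma_\ell$ up to order $P$ are bounded there independently of $\ell$. Write $k=k_\parallel\hat x+k_\perp$ and $\sigma=\nu(\hat x)$. Taylor's formula gives
\begin{equation}
\Gamma_\ell(p_s+ik)=w(s\sigma-ik_\parallel)+\tfrac12k\cdot Qk+O(s^2+s|k|+|k|^3).
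\end{equation}
In particular $|\Gamma_\ell|\ge c\,(s+|k_\parallel|+|k_\perp|^2)$.

Integrate by parts $P$ times in $k_\parallel$, using
\[
\partial_{k_\parallel}^P\frac{\chi\hat J^2}{\Gamma_\ell}=\chi\hat J^2\,\frac{P!\,(-\partial_{k_\parallel}\Gamma_\ell)^P}{\Gamma_\ell^{P+1}}+O\big(\ell^{c_2}|\Gamma_\ell|^{-P}\big),
\]
where $c_2$ depends only on $d$. Then substitute $k_\parallel=y/\lambda$ and $k_\perp=\mathbf q/\sqrt\lambda$. The function $(1+|y|+|\mathbf q|^2)^{-P}$ is integrable. The error term therefore contributes $O(\ell^{c_2}\lambda^{-1-d/2})$, and dominated convergence applies to the main term. At fixed $y$ and $\mathbf q$ we have $\hat J\to1$ and $-\partial_{k_\parallel}\Gamma_\ell\to iw$. As a result
\begin{align}
\lambda^{d/2}G(x)\,e^{\nu(x)-\sigma}
&=\int\frac{dy\,d^d\mathbf q}{(2\pi)^D}\,\frac{P!\,w^Pe^{-iy}}{[w(\sigma-iy)+\frac12\mathbf q\cdot Q_\perp\mathbf q]^{P+1}}+o(1)\nonumber\\
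&=\frac{e^{-\sigma}}w\int\frac{d^d\mathbf q}{(2\pi)^d}\,e^{-\mathbf q\cdot Q_\perp\mathbf q/2w}+o(1).
\end{align}
The argument applies along every sequence of points whose directions converge, so the error is uniform in the direction. Let $K_0$ be the projection of $K$ onto the spatial components $\g$. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume Eq.~(\ref{mott}). Then $G$ exists in the thermodynamic limit, $\partial K$ is smooth and positively curved, and uniformly as $|x|\to\infty$}
\begin{equation}
G(x)=\frac{e^{-\nu(x)}}{w\sqrt{\mathcal K}\,(2\pi|x|)^{d/2}}\,[1+o(1)].
\end{equation}
\emph{Here $w$ and $\mathcal K$ are taken at the point of $\partial K$ with outward normal $\hat x$. At equal times this is Eq.~(\ref{main}), with the smooth positive functions}
\begin{equation}
A(\hat\R)=\frac1{(2\pi)^{d/2}w\sqrt{\mathcal K}},\qquad\frac1{\xi(\hat\R)}=\nu(\hat\R,0)=\max_{\g\in\bar K_0}\g\cdot\hat\R .
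\label{xi}
\end{equation}
\emph{In addition, $C(\R)\le(3\nb+1)\,e^{-|\R|/\xi(\hat\R)}$ at every distance.}
\medskip

Write $\nu_0(\R)=|\R|/\xi(\hat\R)$. Since $\partial K$ is smooth and positively curved, $\nu_0$ is strictly convex except along rays. For $d\ge2$ the lattice symmetries then give
\begin{equation}
\nu_0(1,0)<\nu_0(1,1)<2\nu_0(1,0),
\end{equation}
with any further coordinates set to zero. The first inequality uses $(1,0)=\frac12(1,1)+\frac12(1,-1)$, and the second uses $(1,1)=(1,0)+(0,1)$. Thus $C(j,j)$ is exponentially smaller than $C(j,0)$ as $j\to\infty$. This confirms the ordering found in Ref.~\cite{zk} throughout the Mott phase. On the other hand $C(j,j)$ is exponentially larger than $C(2j,0)$, although both points are $2j$ hops from the origin.

\subsection{Correlation length and the gap in an imaginary gauge field}

The set $K_0$ can be read off from energies. Let $E_L(N,\g)$ be the eigenvalue of smallest real part with $N$ particles in the field $(\g,0)$. It is real and simple by the Perron-Frobenius theorem. The particle and hole gaps are
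\begin{equation}
\Delta_\pm^L(\g)=E_L(N_0\pm1,\g)-E_L(N_0,\g).
\end{equation}
For $\g\in K_0$, write the chord $\{\eta:(\g,\eta)\in K\}$ as $(-\Delta_-(\g),\Delta_+(\g))$. We show that $\Delta_\pm^L(\g)\to\Delta_\pm(\g)$.

Fix $p=(\g,\eta)\in K$, and let $G^p$ be the Green's function of a finite system in this field. Use Eq.~(\ref{compare}) with $G_1=G^p$, and let the second system tend to the infinite one at zero field. For a large fixed $r$ we have $c_0\oint_re^{p\cdot z}G(z)\le\frac12$, uniformly on the segment from $0$ to $p$. Taking the supremum over $v$ gives $G^p\le2\Lambda$. Iteration gives $G^p(x)\lesssim e^{-c|x|}$ for all large $L$ and $\beta$, with constants depending on $p$. Using Eq.~(\ref{compare}) in both directions with $r\to\infty$, we also get $G^p(x)\to e^{p\cdot x}G(x)$ in the thermodynamic limit.

The particle number is conserved. Its variance therefore equals the covariance of its values at times $0$ and $\beta/2$. By Eq.~(\ref{wick}) this is at most
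\[
L^d\sum_{\R}G^p(\R,\beta/2)\,G^p(-\R,-\beta/2)\lesssim L^{2d}e^{-c\beta}.
\]
If two values of $N$ minimized $E_L(N,\g)-\eta N$, the variance would not vanish as $\beta\to\infty$. So the minimizer is unique at every point of the segment. By continuity it is constant along the segment, and it equals $N_0$ at $p=0$. Thus $\Delta_\pm^L(\g)>\pm\eta$ for large $L$. Moving $\eta$ to the ends of the chord gives $\liminf_L\Delta_\pm^L\ge\Delta_\pm$.

For the opposite bound take $\beta=\infty$ and $x=(\R,\tau)$ with $\tau>0$. At fixed $L$, $G^p(jx)$ is at most a constant times $e^{-j\tau(\Delta_+^L-\eta)}$. By Eq.~(\ref{super}) it is at least $\Lambda[G^p(x)/\Lambda]^j$. Letting first $j$ and then $L$ tend to infinity, we obtain
\[
\tau\limsup_L\Delta_+^L\le-\ln[G(x)/\Lambda]-\g\cdot\R .
\]
Replacing $x$ by its large multiples turns the right-hand side into $\nu(x)-\g\cdot\R$. By homogeneity and continuity the resulting inequality holds for all $x\in\mathbb R^D$ with $\tau>0$. Choose for $x$ the outward normal to $K$ at $(\g,\Delta_+)$. It has $\tau>0$ and $\nu(x)=\g\cdot\R+\Delta_+\tau$. Hence $\limsup_L\Delta_+^L\le\Delta_+$. The hole gap is treated in the same way with $\tau<0$.

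Finally let $(\g_0,\eta_0)\in\partial K$ be the point with outward normal $(\hat\R,0)$. Then $\g_0\in\partial K_0$ and $\g_0\cdot\hat\R=1/\xi$. Near this point
\[
\Gamma\big((1-s)\g_0,\eta\big)=\frac{ws}\xi-\frac12Q_{\tau\tau}(\eta-\eta_0)^2+O\big(s^2+s|\eta-\eta_0|+|\eta-\eta_0|^3\big),
\]
where $Q_{\tau\tau}>0$ because the time direction is tangent to $\partial K$. The two zeros in $\eta$ are the ends of the chord. We have proved the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{Assume Eq.~(\ref{mott}). For every $\g\in K_0$ the Mott gap $\Delta_+^L(\g)+\Delta_-^L(\g)$ has a positive limit $\Delta_{\rm M}(\g)$ as $L\to\infty$. This limit tends to zero at every boundary point $\g_0$ of $K_0$, according to}
\begin{equation}
\Delta_{\rm M}\big((1-s)\g_0\big)=\sqrt{\frac{8ws}{\xi\,Q_{\tau\tau}}}\;[1+o(1)],\qquad s\to0^+ .
\end{equation}
\emph{Hence $K_0$ is the region reached from $\g=0$ before the gap first closes, and by Eq.~(\ref{xi}) the inverse correlation length is its support function. Along a lattice axis, and in particular for $d=1$, $1/\xi$ equals the field along that axis at which the gap first closes.}
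\medskip

The last statement uses the reflection symmetries of $K_0$. We make no claim about the spectrum for fields outside $K_0$.

\section{Time-of-flight patterns}

After a long ballistic expansion the density is proportional to $|W(\mathbf k)|^2n(\mathbf k)$, where $W$ is the Fourier transform of the Wannier function and \cite{gerbier,zk}
\begin{equation}
n(\mathbf k)=\sum_\R C(\R)\,e^{i\mathbf k\cdot\R}.
\end{equation}
Theorem 1 gives the amplitudes of the high harmonics of this pattern. It also shows that $n(\mathbf k)$ is analytic for ${\rm Im}\,\mathbf k\in K_0$, and it determines the singularity at the edge of this domain.

Take $\g_0\in\partial K_0$ with outward normal $\hat\R_0$, and write $\R=r\hat\R_0+\R_\perp$. Near the ray along $\hat\R_0$,
\[
\nu_0(\R)-\g_0\cdot\R=\frac{\R_\perp\cdot\Sigma\,\R_\perp}{2r}+O\Big(\frac{|\R_\perp|^3}{r^2}\Big),
\]
where the transverse Hessian $\Sigma$ of $\nu_0$ is positive definite. Everywhere the left-hand side is at least $c|\R||\hat\R-\hat\R_0|^2$. Rescale $r$ by $1/s$ and $\R_\perp$ by $1/\sqrt s$. The sum defining $n(-i(1-s)\g_0)$ becomes a Riemann sum, which this lower bound dominates. The transverse Gaussian integral leaves $\int_0^\infty r^{-1/2}e^{-sr/\xi}dr$. Therefore
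\begin{equation}
n\big(-i(1-s)\g_0\big)=A(\hat\R_0)\sqrt{\frac{(2\pi)^{d-1}\pi\,\xi(\hat\R_0)}{s\,\det\Sigma}}\;[1+o(1)],
\end{equation}
with $\det\Sigma=1$ for $d=1$. The singularity is an inverse square root in every dimension. A Lorentzian peak, which has a pole, thus never has the correct high harmonics. A square root of this kind appears in the random-phase approximation \cite{sengupta}. We see that its exponent is exact, while its position is given by Theorem 2.

An absorption image of a three-dimensional lattice is integrated over $k_z$. For a Gaussian envelope $|W|^2\propto e^{-w_0^2\mathbf k^2}$, its harmonics are proportional to
\begin{equation}
C_\perp(\R)=\sum_{R_z}e^{-R_z^2/4w_0^2}\,C(\R,R_z),\qquad\R\in\mathbb Z^2 .
\end{equation}
The function $\nu_0$ is smooth, convex and even in $R_z$. Hence $\nu_0(\R,R_z)-\nu_0(\R,0)$ is nonnegative, and it tends to zero at fixed $R_z$ as $|\R|\to\infty$. By Theorem 1 and dominated convergence, $C_\perp(\R)/C(\R,0)$ tends to $\sum_{R_z}e^{-R_z^2/4w_0^2}$.

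The harmonics of the column-integrated image therefore decay as $|\R|^{-3/2}e^{-|\R|/\xi}$, whereas those of a planar lattice decay as $|\R|^{-1}e^{-|\R|/\xi}$. The effective two-dimensional description used in Ref.~\cite{zk} may approximate the low harmonics, which govern the visibility. It cannot reproduce the high harmonics for any choice of planar Mott-phase parameters.

\section{Conclusions}

We have derived the asymptotic form of the atom-atom correlation function of the homogeneous Bose-Hubbard model at every point of its Mott phase. No expansion in $t/U$, truncation of occupation numbers or mean-field decoupling was used. The exponential decay found in approximate treatments carries the universal factor $|\R|^{-d/2}$. Its rate is a smooth, strictly convex norm, determined by the closing of the Mott gap in an imaginary gauge field. The essential step is the exact factorization obtained by cutting a two-color worldline, which turns control of backtracking into a renewal equation.

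Our estimates hold at fixed parameters. They are not uniform near the tip of a lobe and do not determine critical exponents. They also do not cover the superfluid phase or the trapping potential. It would be interesting to follow the crossover from Eq.~(\ref{main}) to the critical power law, and to test the prefactor in box potentials, where the inhomogeneity of the trap is absent.

\end{document}
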